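\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{polyrule}{Rule}[section]

\newcommand{\PIC}{\textsc{Proper Interval Completion}}
\newcommand{\BCC}{\textsc{Bi-clique Chain Completion}}
\newcommand{\BCD}{\textsc{Bipartite Chain Deletion}}

\title{A simple quadratic kernel for \PIC{}\\ and related problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the \PIC{} problem, one must decide whether a graph can be made a
proper interval graph by adding at most $k$ edges. Bessy and Perez
showed that this problem has a kernel with $O(k^5)$ vertices, and later
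lowered the bound to $O(k^3)$. We give a short proof of their theorem,
which also improves the bound to $O(k^2)$. Besides discarding the
components that are already proper interval graphs, the kernel uses a
single rule, which deletes one vertex. Its analysis needs only the
umbrella ordering, and no forbidden subgraphs. The quadratic kernel of
Bessy and Perez for \BCD{} follows from the same rule.
\end{abstract}

\section*{Introduction}

Edge modification problems ask how few adjacencies of a graph must be
changed to bring it into a prescribed class. When edges may only be
added, one speaks of a \emph{completion} problem. Most natural problems
of this kind are NP-complete, and it is usual to study them with the
number $k$ of changes as a parameter (see~\cite{CDFG23} for a survey).
A \emph{kernelization algorithm} maps an instance $(G,k)$, in polynomial
time, to an instance $(G',k')$ with the same answer, such that
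$k'\le k$ and the size of $G'$ is bounded in terms of $k$ alone. The
output is called a \emph{kernel}. This paper is about kernels for the
following problem.

\medskip\noindent
\PIC{}:\\
\textbf{Input}: A graph $G$ and an integer $k\ge 1$.\\
\textbf{Parameter}: $k$.\\
\textbf{Question}: Can $G$ be turned into a proper interval graph by
adding at most $k$ edges?
\medskip

The problem models the physical mapping of DNA from clones of equal
length when some overlaps have been missed. It is
NP-complete~\cite{GKS94} and fixed-parameter tractable~\cite{KST99},
even in subexponential time~\cite{BFPP15}. Bessy and Perez~\cite{BP11}
found the first polynomial kernel, with $O(k^5)$ vertices, and reached
$O(k^3)$ in the published versions of their paper~\cite{BP13}. Dumas and
Perez~\cite{DP23} named the cubic bound as a candidate for improvement.
It is still the bound quoted by Sheng, Bai and Xiao~\cite{SBX26}, who
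recently gave a polynomial kernel for \textsc{Interval Completion}, and
we know of no better bound and no other proof.

The kernel of~\cite{BP11} has six rules. Three of them deal with
components, twins, and sunflowers of claws and $4$-cycles. The other
three shrink \emph{$K$-joins}, \emph{$1$-branches} and
\emph{$2$-branches}, which are parts of the graph that are already
properly ordered and are located by dedicated algorithms. The hardest
step concerns $K$-joins: they are first cleared of all vertices lying in
a claw or a $4$-cycle, and then reduced through a long case analysis.

\paragraph{Our results} We show that \PIC{} has a kernel with at most
$140k^2+58k$ vertices. We define when a pair $\{a,b\}$ is a \emph{guard}
of a vertex $v$. The definition can be tested directly on each triple,
and it ensures that $v$ can be put back, at no cost, into any completion
of $G-v$ that adds no edge at $a$ or $b$. A vertex with $2k+1$ disjoint
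guards can therefore be deleted. Together with the rule on components,
this is the whole algorithm.

Two points make the proof short. First, $v$ is put back by letting
vertices trade places in the completed graph, which never changes the
number of edges. Second, to bound the kernel we cut the ordering of a
solution not only at the endpoints of the added edges, but also at the
two ends of their neighborhoods. This still gives $O(k)$ pieces, and no
endpoint of an added edge distinguishes two vertices of one piece. That
is why claws, $4$-cycles and sunflowers are not needed. We make no
attempt to match the running time of~\cite{BP13}.

Several ideas come from earlier work. Rule~\ref{rule:cc} and the plan of
counting along the ordering of a solution are from~\cite{BP11}. Our
short guards do the job of its $K$-joins, and the proof of
Lemma~\ref{lem:long} adapts its argument for cutting and regluing a
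branch at an untouched vertex. Enclosing the deleted part between
\emph{two} untouched vertices is the method of Dumas and
Perez~\cite{DP23} for \textsc{Trivially Perfect Editing}. Reinserting a
vertex into an ordering also appears in kernels for the vertex deletion
problem~\cite{FSV13,KCOW16}, and Bliznets et al.~\cite{BFPP15} describe
a vertex with many added edges by its position and the two ends of its
neighborhood. No result of these papers is used below. We rely only on
Theorem~\ref{thm:umbrella}, and on the facts that proper interval graphs
can be recognized~\cite{Cor04} and maximum matchings
computed~\cite{Edm65} in polynomial time.

\paragraph{Outline} Section~\ref{sec:prelim} recalls umbrella orderings
and defines guards. Section~\ref{sec:pic} states the two rules, proves
them safe and bounds the size of a reduced instance.
Section~\ref{sec:bcc} derives the kernels for \BCC{} and \BCD{}.

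% ===================================================================== %

\section{Preliminaries}
\label{sec:prelim}

\subsection{Proper interval graphs}

Graphs are finite and simple. We write $N_G(v)$ and $N_G[v]$ for the
open and closed neighborhoods of $v$ in $G$, and drop the subscript when
there is no ambiguity. For a set $S$ of vertices, $N_S(v)$ stands for
$N_G(v)\cap S$. A \emph{proper interval graph} is the intersection graph
of a family of real intervals none of which strictly contains another.
The class is closed under induced subgraphs and disjoint unions.

Given an ordering of the vertices, a \emph{segment} is a set of
consecutive vertices, and $[x,y]$ is the segment from $x$ to $y$, ends
included. The ordering is an \emph{umbrella ordering} if $[x,y]$ is a
clique for every edge $xy$ with $x<y$. Equivalently, every closed
neighborhood is a segment. The reverse of an umbrella ordering is again
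one.

\begin{theorem}[Looges and Olariu~\cite{LO93}]
\label{thm:umbrella}
The proper interval graphs are exactly the graphs that have an umbrella
ordering.
\end{theorem}

We say that a vertex $y$ \emph{interpolates} two vertices $x$ and $z$ if
\[
N[x]\cap N[z]\ \subseteq\ N[y]\ \subseteq\ N[x]\cup N[z].
\]
This property passes to every induced subgraph containing $x$, $y$ and
$z$.

\begin{observation}
\label{obs:basic}
Every umbrella ordering has the following properties.
\begin{enumerate}[(a)]
\item If $x<y<z$ and $xz$ is an edge, then $y$ interpolates $x$ and $z$.
\item If $a<b$ and $ab$ is an edge, then $N[a]\setminus N[b]$,
  $N[a]\cap N[b]$ and $N[b]\setminus N[a]$ are successive segments, in
  this order, and the middle one contains $[a,b]$.
\item A connected set disjoint from $N[x]$ lies entirely before or
  entirely after $N[x]$.
\item The connected components are segments, and every segment inside a
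  component is connected.
\end{enumerate}
\end{observation}

\begin{proof}
(a) If the segment $N[w]$ contains $x$ and $z$, it contains $y$. A
vertex of $N[y]$ is adjacent to $x$ if it precedes $x$, is adjacent to
$z$ if it follows $z$, and otherwise lies in the clique $[x,z]$.
(b) The segments $N[a]$ and $N[b]$ contain $[a,b]$. A neighbor of $a$
after $b$ is adjacent to $b$, and a neighbor of $b$ before $a$ is
adjacent to $a$.
(c) An edge passing over $x$ has both ends in $N[x]$.
(d) Two consecutive vertices are adjacent as soon as some edge crosses
the gap between them.
\end{proof}

A \emph{completion} of $G$ is a proper interval graph $H$ with
$V(H)=V(G)$ and $E(H)\supseteq E(G)$. Its \emph{cost} is
$|E(H)|-|E(G)|$, and it is a \emph{$k$-completion} if its cost is at
most $k$. The instance $(G,k)$ is \emph{positive} if $G$ has a
$k$-completion. A vertex $v$ is \emph{affected} by $H$ if
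$N_H[v]\ne N_G[v]$. A $k$-completion affects at most $2k$ vertices.

\subsection{Guards}

Guards come in two kinds, according to whether their two vertices are
adjacent. The first definition lists properties that hold when $a<v<b$
in an umbrella ordering and $ab$ is an edge.

\begin{definition}[Short guard]
\label{def:short}
Let $ab$ be an edge of $G$ and let $v$ be a third vertex. Put
\[
L=N[a]\setminus N[b],\qquad K=N[a]\cap N[b],\qquad R=N[b]\setminus N[a].
\]
Call $w\in K$ a \emph{left} vertex if $N_L(w)\supseteq N_L(v)$ and
$N_R(w)\subseteq N_R(v)$, and a \emph{right} vertex if
$N_L(w)\subseteq N_L(v)$ and $N_R(w)\supseteq N_R(v)$. The pair
$\{a,b\}$ is a \emph{short guard} of $v$ if:
\begin{enumerate}[(i)]
\item $v$ interpolates $a$ and $b$;
\item $u$ interpolates $u'$ and $a$ whenever $u\in N_L(v)$ and
  $u'\in L\setminus N(v)$, and $u$ interpolates $u'$ and $b$ whenever
  $u\in N_R(v)$ and $u'\in R\setminus N(v)$;
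\item every vertex of $K$ is left or right (possibly both).
\end{enumerate}
\end{definition}

Note that $a$ is always left and $b$ is always right.

\begin{definition}[Long guard]
\label{def:long}
Let $a$ and $b$ lie in the same component of $G$. Let $U(a,b)$ be the
set of vertices at distance at most $2$ from some shortest $a$--$b$
path. The pair $\{a,b\}$ is a \emph{long guard} of $v$ if:
\begin{enumerate}[(i)]
\item $G[U(a,b)]$ is a proper interval graph;
\item $a$ and $b$ lie outside $N[v]$, in different components of
  $G-N[v]$.
\end{enumerate}
\end{definition}

A \emph{guard} of $v$ is a short or a long guard of $v$.

% ===================================================================== %

\section{Kernel for \PIC{}}
\label{sec:pic}

\subsection{Reduction rules}

\subsubsection{The two rules}

A rule is \emph{safe} if applying it does not change whether the
instance is positive. Neither of our rules modifies $k$, and the first
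one is clearly safe.

\begin{polyrule}[Connected components~\cite{BP11}]
\label{rule:cc}
If a component of $G$ induces a proper interval graph, delete it.
\end{polyrule}

\begin{polyrule}[Guarded vertex]
\label{rule:guard}
If a vertex has $2k+1$ pairwise disjoint guards, delete it.
\end{polyrule}

\begin{lemma}
\label{lem:safe}
Rule~\ref{rule:guard} is safe.
\end{lemma}

\begin{proof}
Let $v$ be the deleted vertex. A $k$-completion of $G$ restricts to a
$k$-completion of $G-v$. Conversely, a $k$-completion of $G-v$ affects
at most $2k$ vertices, so both vertices of some guard of $v$ are
unaffected. Lemma~\ref{lem:short} or Lemma~\ref{lem:long} below then
gives a $k$-completion of $G$.
\end{proof}

\subsubsection{Exchanging two vertices}

Let $H$ be a completion of $G$ with umbrella ordering $\sigma$. Two
vertices $u$ and $u'$ are \emph{exchangeable} if
\[
N_G[u]\subseteq N_H[u']\qquad\text{and}\qquad N_G[u']\subseteq N_H[u].
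\]
To \emph{exchange} them is to swap their names in $H$ and in $\sigma$,
while $G$ stays fixed. The new graph is isomorphic to $H$, and by the
two inclusions it still contains every edge of $G$. It is thus a
completion of the same cost, and the new $\sigma$ is an umbrella
ordering of it. A third vertex that is adjacent in $H$ to both or to
neither of $u,u'$ keeps its neighborhood. In every exchange below this
holds for the vertices of the guard, so they remain unaffected.

\begin{lemma}
\label{lem:exchange}
Let $a$ be unaffected by $H$, and let $u<_\sigma u'<_\sigma a$ with
$ua\in E(H)$. If $u$ interpolates $u'$ and $a$ in $G$, then $u$ and $u'$
are exchangeable.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:basic}(a), $u'$ interpolates $u$ and $a$ in $H$.
Write $N[a]$ for $N_G[a]=N_H[a]$. Restricting all sets to the indicated
vertices, the two interpolations give
\begin{align*}
N_G[u]&\subseteq N_G[u']\subseteq N_H[u']\subseteq N_H[u]
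  &&\text{outside } N[a],\\
N_G[u']&\subseteq N_G[u]\subseteq N_H[u]\subseteq N_H[u']
  &&\text{inside } N[a].
\end{align*}
In each line, both neighborhoods in $G$ are contained in both
neighborhoods in $H$.
\end{proof}

\subsubsection{Reinserting a vertex with a short guard}

\begin{lemma}
\label{lem:short}
Let $\{a,b\}$ be a short guard of $v$. If $G-v$ has a $k$-completion $H$
that affects neither $a$ nor $b$, then $G$ has a $k$-completion.
\end{lemma}

\begin{proof}
Let $L,K,R$ be as in Definition~\ref{def:short}, and take an umbrella
ordering of $H$ with $a<b$. As $a$ and $b$ are unaffected,
Observation~\ref{obs:basic}(b) shows that $L$, $K\setminus\{v\}$ and $R$
are successive segments, with $[a,b]\subseteq K$. We sort $L$, $R$ and
$[a,b]$, and then insert $v$.

\medskip\noindent\emph{Sorting $L$ and $R$.}
If some $u\in N_L(v)$ precedes some $u'\in L\setminus N(v)$, they are
exchangeable by condition~(ii) and Lemma~\ref{lem:exchange}, applied to
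$G-v$. Each such exchange moves a neighbor of $v$ to the right, so after
finitely many of them $N_L(v)$ is a final part of $L$. Symmetrically, we
make $N_R(v)$ an initial part of $R$. By condition~(i), $N_G(v)$ is now
a segment:
\[
\cdots\ <\ L\setminus N(v)\ <\
\underbrace{N_L(v)\ <\ K\setminus\{v\}\ <\ N_R(v)}_{N_G(v)}
\ <\ R\setminus N(v)\ <\ \cdots
\]

\noindent\emph{Sorting $[a,b]$.}
By condition~(iii), we can give each vertex of $[a,b]$ one valid label,
left or right, with $a$ labeled left and $b$ labeled right. Suppose that
$a<w<w'<b$, with $w$ labeled right and $w'$ labeled left. By
Observation~\ref{obs:basic}(a), both $N_H[w]$ and $N_H[w']$ contain
$K\setminus\{v\}$ and are contained in $L\cup K\cup R$. The labels and
the umbrella property give
\begin{align*}
N_G[w]&\subseteq N_G[v]\subseteq N_G[w']\subseteq N_H[w']\subseteq N_H[w]
  &&\text{inside } L,\\
N_G[w']&\subseteq N_G[v]\subseteq N_G[w]\subseteq N_H[w]\subseteq N_H[w']
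  &&\text{inside } R.
\end{align*}
So $w$ and $w'$ are exchangeable in the completion $H$ of $G-v$. After
finitely many exchanges, there are consecutive vertices $p<q$ in $[a,b]$
such that all of $[a,p]$ is left and all of $[q,b]$ is right.

\medskip\noindent\emph{Inserting $v$.}
No edge $xy$ of $G-v$ has $x$ before the segment $N_G(v)$ and $y\ge q$.
Indeed, such an edge passes over $a$, so $x\in N[a]$ and hence
$x\in L\setminus N(v)$. As $x$ is not adjacent to $b$, we get $y<b$.
Then $y$ is a right vertex with a neighbor in $L\setminus N(v)$, which
is impossible. Symmetrically, no edge $xy$ of $G-v$ has $x$ after
$N_G(v)$ and $y\le p$.

Delete from $H$ all edges of these two forms. The graph still contains
$G-v$. The ordering is still an umbrella ordering, because any edge
spanning a deleted edge is deleted too. Now the closed neighborhood of a
vertex outside $N_G(v)$ contains at most one of $p$ and $q$. That of a
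vertex in $N_G(v)$ contains at least one of them, since
$N_L(v)\cup(K\setminus\{v\})\subseteq N_H[p]$ and
$N_R(v)\subseteq N_H[q]$. Hence, if we insert $v$ between $p$ and $q$
and join it to $N_G(v)$, every closed neighborhood is a segment. This
gives a $k$-completion of $G$.
\end{proof}

\subsubsection{Reinserting a vertex with a long guard}

\begin{lemma}
\label{lem:long}
Let $\{a,b\}$ be a long guard of $v$. If $G-v$ has a $k$-completion $H$
that affects neither $a$ nor $b$, then $G$ has a $k$-completion.
\end{lemma}

\begin{proof}
Put $U=U(a,b)$, and take an umbrella ordering $\tau$ of the connected
graph $G[U]$ with $a<_\tau b$. Let $L$ be the set of neighbors of $a$
before $a$, and $R$ the set of neighbors of $b$ after $b$. Then $\tau$
has the form
\[
X_0\ <\ \underbrace{L\ <\ [a,b]\ <\ R}_{I}\ <\ Y_0 .
\]
We keep $G[I]$ as it is, and use $H$ on either side of it.

\medskip\noindent\emph{Splitting $G$.}
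Let $P$ be a shortest $a$--$b$ path. By Observation~\ref{obs:basic}(c),
$P$ meets $N[x]$ for every $x\in[a,b]$. So every vertex of $I$ is within
distance $1$ of $P$, and has all its neighbors in $U$. The set $N[v]$
meets every connected set containing $a$ and $b$. It meets $P$, so
$v\in U$. The segment $N[v]\cap U$ meets $[a,b]$ but avoids $a$ and $b$.
Thus $v\in I$, and all of $N[v]$ lies strictly between $a$ and $b$.

By Observation~\ref{obs:basic}(d), $X_0$ is connected or empty. Let $X$
be the component of $G-I$ containing $X_0$, with $X=\emptyset$ if
$X_0=\emptyset$, and define $Y$ from $Y_0$ in the same way. Put
\[
A=X\cup L\cup\{a\},\qquad B=\{b\}\cup R\cup Y,\qquad
Z=V(G)\setminus(X\cup I\cup Y).
\]
The sets $A$ and $B$ are connected and avoid $N[v]$, so they are
disjoint by condition~(ii). An edge leaving $I$ ends in $X_0$ or $Y_0$.
Since $a$ has no neighbor in $X_0$ and $b$ has none in $Y_0$, such an
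edge joins $L$ to $X_0$ or $R$ to $Y_0$. Therefore every edge of $G$
lies inside one of $A$, $I$, $B$ and $Z$.

\medskip\noindent\emph{Sorting $L$ and $R$.}
The graph $H[A]$ is a completion of $G[A]$ that does not affect $a$, and
in it the closed neighborhood of $a$ is the clique $L\cup\{a\}$. By
Observation~\ref{obs:basic}(c), it has an umbrella ordering $\sigma$ in
which $X$ precedes $L\cup\{a\}$. A vertex after $a$ has no neighbor in
$X$, and thus has the same closed neighborhood as $a$. So we may assume
that $a$ is last.

Suppose that $u,u'\in L$ are consecutive in $\sigma$, with
$u<_\sigma u'$ but $u'<_\tau u$. By Observation~\ref{obs:basic}(a), $u$
interpolates $u'$ and $a$ in $G[U]$. These three vertices have all their
neighbors in $U$, so the same holds in $G$ and in $G[A]$. By
Lemma~\ref{lem:exchange} we may exchange $u$ and $u'$, which removes one
inversion. Repeating this, we get a completion $H_A$ of $G[A]$, of the
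same cost as $H[A]$, with an umbrella ordering $X<L<a$ that agrees with
$\tau$ on $L$. Symmetrically, $H[B]$ yields a completion $H_B$ of $G[B]$
with an umbrella ordering $b<R<Y$ that agrees with $\tau$ on $R$.

\medskip\noindent\emph{Gluing.}
Let $H'$ be the union of $H_A$, $G[I]$, $H_B$ and $H[Z]$. It contains
$G$. The umbrella orderings of these four graphs agree where they
overlap, and combine into an ordering $X<I<Y<Z$ in which each of the
four occupies a segment. Every edge of $H'$ belongs to one of them, so
this is an umbrella ordering of $H'$. The cost of $H'$ is the sum of the
costs of $H[A]$, $H[B]$ and $H[Z]$. As $A$, $B$ and $Z$ are disjoint,
this sum is at most $k$.
\end{proof}

\subsection{Detecting the guards}

\begin{lemma}
\label{lem:poly}
Rules~\ref{rule:cc} and~\ref{rule:guard} can be applied exhaustively in
polynomial time.
\end{lemma}

\begin{proof}
Rule~\ref{rule:cc} only requires recognizing proper interval
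graphs~\cite{Cor04}. For Rule~\ref{rule:guard}, test
Definitions~\ref{def:short} and~\ref{def:long} on all triples $(a,v,b)$.
The set $U(a,b)$ is obtained from distances, since $x$ is on a shortest
$a$--$b$ path exactly when $d(a,x)+d(x,b)=d(a,b)$. The guards of $v$ are
the edges of an auxiliary graph, and the rule applies to $v$ if this
graph has a matching of size $2k+1$, which can be decided in polynomial
time~\cite{Edm65}. Each application of a rule deletes at least one
vertex.
\end{proof}

It remains to see that large positive instances contain many guards. Fix
a $k$-completion $H$ of $G$ and an umbrella ordering of $H$. A
\emph{block} is a connected segment $S$ of unaffected vertices such that
each affected vertex is adjacent to all of $S$ or to none of $S$. As the
vertices of $S$ are unaffected, it does not matter whether this is read
in $G$ or in $H$. Guards always refer to $G$.

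\begin{lemma}
\label{lem:clique}
If $4k+3$ consecutive vertices of a block form a clique, then
Rule~\ref{rule:guard} applies to the middle one.
\end{lemma}

\begin{proof}
Let $v$ be the middle vertex. It has $2k+1$ vertices of the clique on
each side, so it suffices to show that $\{a,b\}$ is a short guard of $v$
for all $a<v<b$ in the clique. An affected vertex is adjacent to both or
to neither of $a,b$, so $L\cup R\cup\{a,v,b\}$ contains no affected
vertex. Definition~\ref{def:short} only involves adjacencies with an end
in this set. We may therefore check it in $H$, where $L<K<R$ by
Observation~\ref{obs:basic}(b).

Condition~(i) is Observation~\ref{obs:basic}(a). So is condition~(ii):
if $u\in N_L(v)$ and $u'\in L\setminus N(v)$, then $u'<u<a$ because
$N[v]$ is a segment, and $R$ is symmetric. For condition~(iii), the
umbrella property shows that $w\in K$ is left if $w\le v$ and right if
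$w\ge v$.
\end{proof}

\begin{lemma}
\label{lem:block}
If Rule~\ref{rule:guard} does not apply, then every block has at most
$20k+8$ vertices.
\end{lemma}

\begin{proof}
Suppose that a block $S$ contains consecutive vertices
$x_{-t},\dots,x_t$ with $t=10k+4$. By Lemma~\ref{lem:clique}, $x_i$ and
$x_j$ are nonadjacent whenever $|i-j|\ge 4k+2$. In particular $S$ is not
a clique, so no vertex outside the segment $S$ is adjacent to all of it.
Hence no affected vertex has a neighbor in $S$.

Let $v=x_0$, $a=x_{-i}$ and $b=x_i$, where $4k+2\le i\le 6k+2$. We show
that each of these $2k+1$ disjoint pairs $\{a,b\}$ is a long guard of
$v$, which is a contradiction. The vertices $a$ and $b$ are connected in
$G$ through $S$. They lie outside $N[v]$ and on opposite sides of it, so
Observation~\ref{obs:basic}(c) gives condition~(ii) in $H$, and hence in
$G$.

A shortest $a$--$b$ path of $G$ stays in $[a,b]$. Indeed, if it visited
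a vertex before $a$, a later edge of the path would pass over $a$. Both
ends of that edge would be adjacent to the unaffected vertex $a$, giving
a shorter path. The same holds at $b$. Next, no vertex of $[a,b]$ is
adjacent to $x_{-t}$ or $x_t$, so all neighbors of $[a,b]$ lie in $S$.
Thus every vertex of $U(a,b)$ is in $S$ or has a neighbor in $S$, and is
unaffected. So $G[U(a,b)]=H[U(a,b)]$, which gives condition~(i).
\end{proof}

\subsection{Kernelization algorithm}

\begin{theorem}
\label{thm:main}
\PIC{} has a kernel with at most $140k^2+58k$ vertices.
\end{theorem}

\begin{proof}
Apply Rules~\ref{rule:cc} and~\ref{rule:guard} until neither applies. By
Lemmas~\ref{lem:safe} and~\ref{lem:poly}, this gives an equivalent
instance $(G,k)$ in polynomial time. Suppose that $G$ has a
$k$-completion $H$, and fix an umbrella ordering of $H$.

By Rule~\ref{rule:cc}, every component of $H$ contains an added edge. So
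the components divide the ordering into at most $k$ segments. For each
of the at most $2k$ affected vertices $z$, cut the ordering just before
and just after the segment $N_H[z]$. This leaves at most $5k$ segments.
Removing the affected vertices splits them into at most $7k$ segments.
These are connected by Observation~\ref{obs:basic}(d), and each is
contained in or disjoint from each $N_H[z]$. They are therefore blocks,
and Lemma~\ref{lem:block} gives
\[
|V(G)|\ \le\ 2k+7k(20k+8)\ =\ 140k^2+58k .
\]
The algorithm returns $(G,k)$ if this bound holds, and otherwise returns
a fixed negative instance, such as the $5$-cycle with parameter $1$.
\end{proof}

% ===================================================================== %

\section{A special case: \BCC{}}
\label{sec:bcc}

A \emph{bi-clique chain graph} is a graph whose vertices split into two
cliques $X$ and $Y$, possibly empty, such that the sets $N_Y(x)$,
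$x\in X$, are totally ordered by inclusion. The sets $N_X(y)$, $y\in Y$,
are then totally ordered too. \BCC{} asks whether $G$ can be made such a
graph by adding at most $k$ edges, and \BCD{} is the same problem stated
for the complement graph. Bessy and Perez~\cite{BP11} obtained quadratic
kernels for both with a separate set of rules. Here
Rule~\ref{rule:guard} suffices. Let $G^+$ denote $G$ together with a new
vertex $s$ adjacent to all other vertices.

\begin{observation}
\label{obs:apex}
$G$ is a bi-clique chain graph if and only if $G^+$ is a proper interval
graph.
\end{observation}

\begin{proof}
In an umbrella ordering of $G^+$, the vertices before $s$ form a clique
$X$, those after $s$ form a clique $Y$, and $N_Y(x)$ grows along $X$.
Conversely, list $X$ by increasing $N_Y(x)$, then $s$, then $Y$ by
decreasing $N_X(y)$. Every closed neighborhood of $G^+$ is then a
segment.
\end{proof}

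\begin{corollary}[\cite{BP11}]
\BCC{} and \BCD{} have kernels with $O(k^2)$ vertices.
\end{corollary}

\begin{proof}
By Observation~\ref{obs:apex}, the instance $(G,k)$ of \BCC{} is
equivalent to the instance $(G^+,k)$ of \PIC{}. Apply
Rule~\ref{rule:guard} to vertices of $G^+$ other than $s$ for as long as
possible, and keep the names $G$ and $G^+$ for the result. Suppose that
$G^+$ has a $k$-completion, which is necessarily connected. Cut its
ordering as in the proof of Theorem~\ref{thm:main}, and remove $s$ as
well as the affected vertices. This gives at most $6k+2$ blocks. Each
lies on one side of $s$, so it is a clique and has at most $4k+2$
vertices by Lemma~\ref{lem:clique}. Thus
$|V(G)|\le 2k+(6k+2)(4k+2)$, and a larger reduced instance can be
replaced by a fixed negative one. Taking complements gives the kernel
for \BCD{}.
\end{proof}

% ===================================================================== %

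\section{Conclusion}

Deleting proper interval components and vertices with $2k+1$ disjoint
guards reduces every positive instance of \PIC{} to an induced subgraph
with $O(k^2)$ vertices. We leave two questions. The bound comes from
$O(k)$ blocks of $O(k)$ vertices, as if the whole budget could be spent
on every block. Can the budget be shared among the blocks to give a
subquadratic kernel? Also, Lemma~\ref{lem:exchange} uses that $H$
contains $G$. Is there a notion of guard that works when edges may be
deleted?

\end{document}
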